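\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}

\title[Covering and separation of Chebyshev points]{Sharp covering and separation bounds for Chebyshev points on spheres and regular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $N$-point configurations on a compact set $A$ that maximize the minimum over $A$ of their Riesz $s$-potential. On the sphere $\Sd$ we prove that, for every $s>0$, they are weakly well-separated and have covering radius of the optimal order $N^{-1/d}$. For $s>d-2$, a ball of radius $\eta N^{-1/d}$ contains at most $d$ of the points. Both properties can fail on $d$-regular sets when $s>d$, even on bodies in $\R^d$, and we find the exact order of the failure. A ball of radius $N^{-1/d}$ contains $O((\log N)^{s/(s-d)})$ points, the covering radius is $O((\log N)^{1/(s-d)}N^{-1/d})$, and neither bound can be improved for any $s>d$.
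\end{abstract}

\maketitle

\section{Introduction}

Let $A\subset\R^\ell$ be compact and let $s>0$. For an $N$-point configuration (multiset) $\omega\subset A$, write
$$
U^\omega(y):=\sum_{x\in\omega}|y-x|^{-s},\qquad P_s(A;\omega):=\min_{y\in A}U^\omega(y),\qquad \PP_s(A;N):=\max_{\#\omega=N}P_s(A;\omega).
$$
A configuration that attains $\PP_s(A;N)$ is called \emph{optimal}, and its elements are the \emph{Chebyshev points} of $A$. On a smooth $d$-dimensional manifold with $s>d$, these points become uniformly distributed as $N\to\infty$ \cite{BHRS}. That statement says nothing about holes and clusters at the natural scale $N^{-1/d}$, which are the subject of this paper.

\begin{defin}
The \emph{covering radius} of $\omega$ is $\rho_A(\omega):=\max_{y\in A}\dist(y,\omega)$. Following \cite{RSV}, a family of configurations on a $d$-dimensional set is \emph{weakly well-separated} if there are $\eta>0$ and $M$ such that each member $\omega$ has at most $M$ points in any ball of radius $\eta(\#\omega)^{-1/d}$.
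\end{defin}

\begin{defin}
For real $d>0$, a compact set $A$ is \emph{$d$-regular} if it carries a measure that gives mass comparable to $r^d$ to every ball $B(x,r)$ with $x\in A$ and $0<r<\diam A$. A \emph{body} is a nonempty compact set that equals the closure of its interior.
\end{defin}

Reznikov, Saff and Volberg \cite[Theorems 2.3, 2.5 and Corollary 2.7]{RSV} obtained weak separation with $M=2d-1$, together with the bound $\rho_A(\omega)=O(N^{-1/d})$, for optimal configurations on spheres, spherical caps and strongly convex bodies when $s>d$, and on cubes when $s>3d-4$. On $\Sd$ they also proved weak separation, without a covering bound, for $d-1\leqslant s<d$.

Later work concerns the \emph{unconstrained} problem, in which the points may lie anywhere in $\R^\ell$. For it, Hardin, Petrache and Saff \cite[Proposition 4.2]{HPS} proved weak separation with $M=\ell$ when $s>\max(d,\ell-2)$, and in some integrable cases. Anderson, Reznikov, Vlasiuk and White \cite{ARVW} deduced the optimal order of covering for $s>\ell$. The two problems coincide on convex sets, so these results settle convex bodies for $s>d$. They do not apply to points constrained to a non-convex set.

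Two questions remain. The first is the range of $s$ on the sphere. The known arguments rest on subharmonicity of the kernel, which is lost at $s=d-2$. For $0<s\leqslant d-2$, all Chebyshev points of the unit ball in $\R^d$ sit at its center \cite{ES}. For $0<s<d-2$, the separation of minimal energy points on $\Sd$ is an open problem; see \cite{BKMS}. The second question is which sets are allowed when $s>d$. Minimal energy points are well separated and have the optimal order of covering on every $d$-regular set \cite{HSW}, and it is natural to expect the same of Chebyshev points. We answer the first question for all $s>0$, and we show that the expectation in the second is wrong by an exact power of $\log N$.

Section \ref{secmain} states the results. The sphere is treated in Section \ref{secsub} for $s>d-2$ and in Section \ref{secsuper} for $s\leqslant d-2$. The upper bounds for $d$-regular sets are proved in Section \ref{secupper}, and their sharpness in Section \ref{secsharp}.

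\section{Main results}\label{secmain}

On the sphere no restriction on the exponent is needed.

\begin{theorem}\label{thsphere}
Let $d\geqslant1$ and $s>0$. There are positive constants $\eta$, $M$ and $C$, depending only on $s$ and $d$, such that every configuration $\omega$ that is optimal for $\PP_s(\Sd;N)$ satisfies
$$
\#\big(\omega\cap B(z,\eta N^{-1/d})\big)\leqslant M\quad\text{for all } z\in\R^{d+1},\qquad\text{and}\qquad \rho_{\Sd}(\omega)\leqslant CN^{-1/d}.
$$
If $s>d-2$, one can take $M=d$.
\end{theorem}

\begin{rem*}
A value of $M$ that works for all $N$ must be at least $\lfloor(d+1)/2\rfloor$. Indeed, if $N=2m\leqslant d+1$, any $N$ points lie in a closed hemisphere, so $\PP_s(\Sd;N)\leqslant N2^{-s/2}$. By convexity of $t\mapsto(2-2t)^{-s/2}$, this value is attained by $m$ copies of each pole.
\end{rem*}

For general sets we have the following bounds.

\begin{theorem}\label{thupper}
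Let $A$ be $d$-regular and $s>d$. There is a constant $C$ such that, for $N\geqslant2$, every configuration $\omega$ that is optimal for $\PP_s(A;N)$ satisfies
\begin{equation}\label{count}
\#\big(\omega\cap B(x,r)\big)\leqslant C\Big(Nr^d+(\log N)^{\frac{s}{s-d}}\Big)\qquad(x\in A,\ r>0)
\end{equation}
and
$$
\rho_A(\omega)\leqslant C(\log N)^{\frac1{s-d}}N^{-1/d}.
$$
\end{theorem}

Both logarithmic factors are necessary, for all values of the parameters.

\begin{theorem}\label{thsharp}
Let $\ell\in\mathbb N$, $0<d\leqslant\ell$ and $s>d$. There exist a $d$-regular set $A\subset\R^\ell$, a constant $c>0$, an infinite set of integers $N$, points $z_N\in A$ and numbers $\ep_N\to0$ such that, for these $N$, every configuration $\omega$ that is optimal for $\PP_s(A;N)$ satisfies
$$
\#\big(\omega\cap B(z_N,\ep_NN^{-1/d})\big)\geqslant c(\log N)^{\frac s{s-d}},\qquad \rho_A(\omega)\geqslant c(\log N)^{\frac1{s-d}}N^{-1/d}.
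$$
If $d=\ell$, the set $A$ is a body.
\end{theorem}

\begin{rem*}
Our sets in Theorem \ref{thsharp} are disconnected. We do not know whether the logarithms can be removed on every smooth compact manifold, nor whether Theorem \ref{thsphere} holds with $M=1$ for large $N$.
\end{rem*}

Throughout, $h:=N^{-1/d}$ and $P:=\PP_s(A;N)$, and $\sigma$ is the normalized surface measure on $\Sd$. The constants $c$, $C$ and those implied by $\lesssim$ and $\asymp$ depend only on $s$, $d$, $\ell$ and the regularity constants and diameter of $A$, unless we say otherwise. Potentials are lower semicontinuous, so no $N$-point configuration has potential greater than $P$ at every point of $A$.

If $A$ is $d$-regular and $s>d$, then
\begin{equation}\label{order}
P\asymp h^{-s}.
\end{equation}
For the lower bound, use a net of mesh $Ch$. For the upper bound, average $U^\omega$ over the points of $A$ at distance at least $ch$ from $\omega$; see \cite{ES}.

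\section{Weak separation and covering on the sphere for $s>d-2$}\label{secsub}

For any $N$-point configuration $\omega\subset\Sd$ and $r>0$, put
$$
U_r(y):=\sum_{x\in\omega}\big(r^2+|y-x|^2\big)^{-s/2},\qquad W_r(y):=\sum_{x\in\omega}\big(1+|y-x|^2/r^2\big)^{-s/2-1},
$$
and let $U_0:=U^\omega$. A bar denotes the mean with respect to $\sigma$. Since $s+2>d$, for $0<r\leqslant2$ we have
\begin{equation}\label{elem}
\overline W_r\asymp Nr^d,\qquad -\partial_rU_r=sr^{-s-1}W_r,\qquad|\nabla^2U_r|\lesssim r^{-s-2}W_r .
\end{equation}
Also, $W_r$ changes by a bounded factor over distances $O(r)$, and
\begin{equation}\label{diff}
0\leqslant U_r(y)-U_{r'}(y)\lesssim r'^2\sum_{x\in\omega}|y-x|^{-s-2}\qquad(0\leqslant r\leqslant r').
\end{equation}
The first lemma treats $r$ as an extra variable, in the spirit of the Caffarelli--Silvestre extension \cite{CS}.

\begin{lemma}\label{lemmax}
The maximum of $U_r/\overline U_r$ over $\Sd$ is non-increasing in $r$. Moreover, $W_r\leqslant\overline W_r$ at every minimum point of $U_r$, and $W_r\geqslant\overline W_r$ at every maximum point.
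\end{lemma}

\begin{proof}
Let $\tau=r^2$, $p=s/2$ and $q=|y-x|^2$. On the sphere, $|\nabla q|^2=q(4-q)$ and $\Delta q=d(2-q)$. Hence $u=(\tau+q)^{-p}$ solves
$$
\Delta u+\tau(\tau+4)u_{\tau\tau}+(s+2-d)(\tau+2)u_\tau+p(p+1-d)u=0,
$$
and so do $U_r$ and $\overline U_r$. The quotient $v=U_r/\overline U_r$ therefore solves an elliptic equation in $(y,\tau)$ with no term of order zero. It has mean $1$ for each $\tau$ and tends to $1$ uniformly as $\tau\to\infty$. By the maximum principle, its extrema over $\Sd\times[r^2,\infty)$ are attained at $\tau=r^2$. This gives the first claim.

At a minimum point of $U_r$ we have $v_\tau\geqslant0$ and $v\leqslant1$, so $-\partial_rU_r\leqslant-v\,\partial_r\overline U_r\leqslant-\partial_r\overline U_r$. By \eqref{elem} this says that $W_r\leqslant\overline W_r$. At a maximum point all the inequalities are reversed.
\end{proof}

The last assertion of the next lemma is \cite[Proposition 1.5]{RSV} when $s\geqslant d-1$ and $s\ne d$. For $d-2\leqslant s<d$, compare the separation of greedy points in \cite{BKMS}.

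\begin{lemma}\label{lemmin}
For every $N$-point configuration, $\min U_h\geqslant\min U^\omega-Ch^{-s}$. If $y^*$ is a minimum point of $U^\omega$, then $\dist(y^*,\omega)\geqslant ch$.
\end{lemma}

\begin{proof}
Let $\xi$ minimize $U_h$. By Lemma \ref{lemmax}, $W_h(\xi)\lesssim1$. So $B(\xi,2h)$ contains $O(1)$ points of $\omega$, and some $y\in\Sd\cap B(\xi,h)$ has $\dist(y,\omega)\gtrsim h$. By \eqref{diff}, \eqref{elem} and $\nabla U_h(\xi)=0$,
$$
U^\omega(y)\leqslant U_h(y)+Ch^{-s}\leqslant U_h(\xi)+Ch^{-s}.
$$
This is the first claim. It implies that $\dist(y^*,\omega)^{-s}-h^{-s}\leqslant U^\omega(y^*)-U_h(y^*)\lesssim h^{-s}$.
\end{proof}

We next spread a cluster out to a regular simplex. This idea is used in $\R^\ell$ in \cite{HPS}, and with a cross-polytope in \cite{RSV}.

\begin{lemma}\label{lemsplit}
Suppose that $\omega$ is optimal and that $d+1$ of its points lie in $B(z,r)$. Then they can be replaced by $d+1$ points of $\Sd\cap B(z,Cr)$ so that the potential of the new configuration $\omega'$ attains its minimum at some $y\in B(z,Cr)$. In particular, $U^{\omega'}(y)\leqslant P$.
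\end{lemma}

\begin{proof}
We may assume that $r$ is small, since otherwise $\omega'=\omega$ works. Let $x_0,\dots,x_d$ be the points and let $e:=\sum x_j/|\sum x_j|$. Choose unit vectors $v_0,\dots,v_d\in e^\perp$ that form a regular simplex, so that $\sum v_j=0$ and $\sum v_j\otimes v_j=\frac{d+1}dI$ on $e^\perp$. Put $x_j':=e\cos a+v_j\sin a$, where $a=Tr$ and $T$ is a large constant.

Let $F(t)=(2-2t)^{-p}$ with $p=s/2$. Fix $y\in\Sd$ with $|y-e|\geqslant Ta$, and write $t=e\cdot y$ and $q=|y-e|^2$. For $x\in\Sd$ with $|x-e|\leqslant|y-e|$ we have $|(x-e)\cdot y|\lesssim|x-e|\sqrt q$. The vector $\sum(x_j-e)$ is parallel to $e$ and has length $O(r^2)$. Taylor's formula thus gives
\begin{align*}
\sum F(x_j\cdot y)&=(d+1)F(t)+O(r^2q^{-p-1}),\\
\sum F(x_j'\cdot y)&=(d+1)F(t)+\frac{(d+1)a^2}{2d}\big[(1-t^2)F''(t)-dtF'(t)\big]+O(a^3q^{-p-3/2}).
\end{align*}
The bracket equals $pq^{-p-1}[(s+2)(1+t)-2dt]$, which is at least $s\min(s+2-d,d)\,q^{-p-1}$. For large $T$ the second sum therefore exceeds the first. Hence $U^{\omega'}>P$ outside $B(e,Ta)$, and the minimum of $U^{\omega'}$ is attained inside this ball.
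\end{proof}

\begin{proof}[Proof of Theorem \ref{thsphere} for $s>d-2$]
If $d+1$ points of $\omega$ lie in a ball of radius $\eta h$, Lemma \ref{lemsplit} gives a configuration $\omega'$ whose potential has a minimum point within $C\eta h$ of $\omega'$. For small $\eta$ this contradicts Lemma \ref{lemmin}. So weak separation holds with $M=d$. Consequently, for $r\geqslant h$ and $a>d$,
\begin{equation}\label{tail}
\#(\omega\cap B(y,r))\lesssim(r/h)^d,\qquad\sum_{x\in\omega,\ |x-y|\geqslant r}|x-y|^{-a}\lesssim h^{-d}r^{d-a}.
\end{equation}

Let $y_0$ be a point with $\dist(y_0,\omega)=\rho:=\rho_{\Sd}(\omega)$. We may assume that $\rho\geqslant h$ and that $N$ is large. If $s>d$, then $h^{-s}\lesssim U^\omega(y_0)\lesssim h^{-d}\rho^{d-s}$ by \eqref{order} and \eqref{tail}, so $\rho\lesssim h$.

Now let $s\leqslant d$. Put $r=Rh$ and let $\xi$ maximize $U_r$. By Lemma \ref{lemmax}, $W_r(\xi)\gtrsim R^d$. By \eqref{tail}, the points outside $B(\xi,Tr)$ contribute $O(R^dT^{d-s-2})$ to $W_r(\xi)$. Fixing first $T$ and then $R$ large, we find $d+1$ points of $\omega$ in $B(\xi,Tr)$. Lemma \ref{lemsplit} then provides $y$ with $|y-\xi|\lesssim h$ and
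$$
U_r(y)\leqslant U^{\omega'}(y)+(d+1)r^{-s}\leqslant P+Ch^{-s}.
$$
Since $\nabla U_r(\xi)=0$ and $W_r\lesssim1$, we get $\max U_r\leqslant P+Ch^{-s}$. On the other hand, $\min U_r\geqslant\min U_h-Ch^{-s}\geqslant P-Ch^{-s}$ by \eqref{elem}, \eqref{tail} and Lemma \ref{lemmin}. Thus $|U_r-\overline U_r|\leqslant C_1h^{-s}$ for some constant $C_1$.

By Lemma \ref{lemmax}, $U_{r'}\leqslant\overline U_{r'}+C_1h^{-s}$ for all $r'\geqslant r$. As $s\leqslant d$, \eqref{elem} gives $\overline U_r-\overline U_{r'}\gtrsim h^{-s}\log(r'/r)$ for $r'\leqslant2$. So for a suitable $r'\asymp h$ we have $U_r-U_{r'}\geqslant h^{-s}$ everywhere. At $y_0$, \eqref{diff} and \eqref{tail} yield $h^{-s}\lesssim h^{2-d}\rho^{d-s-2}$, that is, $\rho\lesssim h$.
\end{proof}

\section{Weak separation and covering on the sphere for $s\leqslant d-2$}\label{secsuper}

In this section $b:=d-s\geqslant2$, so $d\geqslant3$. We show that local averages of $U^\omega-P$ are $O(h^{-s})$ down to the scale $h$. Where this fails, we average the configuration locally, which raises its potential near the minimum points. We then repair the far field by moving all the points slightly. Local modifications are used for a similar purpose for Coulomb energy minimizers in \cite{RS}.

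\subsection{Kernel estimates}
We identify a function with the measure that has this density with respect to $\sigma$, and a zonal kernel with its integral operator. Such operators commute with each other and with rotations. The kernel $K(x,y)=|x-y|^{-s}$ multiplies spherical harmonics of degree $k$ by $\gamma\,(s/2)_k/(d-s/2)_k$, where $\gamma=\int K(x,y)\,d\sigma(x)$; see \cite{BHS}. This ratio of gamma functions is a smooth symbol of order $-b$ in $k$, and $\DD:=K^{-1}$ has a symbol of order $b$.

Let $H_t^a(x,y):=t^{-d}(1+|x-y|/t)^{-a}$. We call $u$ an \emph{$(a,t)$-bump at $y$ of size $M$} if $|\nabla^ju|\leqslant Mt^{-j}H_t^a(\cdot,y)$ for $0\leqslant j\leqslant2d$. We use the standard localization theorem \cite[Section 2.6]{DX}. If $n\in C^\infty[0,\infty)$ is constant on $[0,1]$ and vanishes on $[4,\infty)$, then the multiplier $n(tk)$, $0<t\leqslant1$, has a kernel $\mathcal K(x\cdot y)$ with
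$$
|\mathcal K^{(j)}(x\cdot y)|\lesssim t^{-2j}H^a_t(x,y)\qquad\text{for all } j \text{ and } a.
$$
The constant depends on $j$, $a$ and bounds for finitely many derivatives of $n$. In particular, the kernel is an $(a,t)$-bump of bounded size in each variable.

Fix such an $n$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$, and call the resulting operator $\Phi_t$. Set
$$
K_t:=K(\Phi_{t/2}-\Phi_t),\qquad K^\flat_t:=K\Phi_t,\qquad K_t^\sharp:=K-K^\flat_t=\sum_{j\geqslant0}K_{2^{-j}t}.
$$
Then $K_t$ is an $(a,t)$-bump of size $O(t^b)$ for every $a$. Summing over scales gives $|K_t^\flat|\lesssim t^{-s}$. It also shows that $K^\sharp_t$, as a function of $\xi=|x-y|$, satisfies
\begin{equation}\label{sharp}
|K_t^\sharp|+\xi|\partial_\xi K_t^\sharp|\lesssim\xi^{-s}(1+\xi/t)^{-a}\qquad\text{for every }a.
\end{equation}
Hence, if $\mu\geqslant0$ and $\mu(B(y,t))\lesssim t^d$ for all $y$, then
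\begin{equation}\label{V}
V_t\mu(y):=\int|x-y|^{-s}(1+|x-y|/t)^{-d-1}\,d\mu(x)\leqslant K^\sharp_t\mu(y)+Ct^b.
\end{equation}

\begin{lemma}\label{lembump}
Let $u$ be an $(a,t)$-bump at $y$ of size $1$. If $a=d+1$, then $|\DD u|\lesssim t^{-b}H_t^a(\cdot,y)$. If $a=d+\frac12$, then $|\nabla\Delta^{-1}\DD u|\lesssim t^{1-b}H_t^a(\cdot,y)$, where $\Delta^{-1}$ annihilates constants.
\end{lemma}

\begin{proof}
Split $\DD$ into dyadic pieces of frequency $1/\tau$, where $\tau=2^jt\leqslant1$ and the lowest frequencies form one piece. For $\tau\geqslant t$, the piece applied to $u$ is $O(\tau^{-b}H^a_\tau)=O(\tau^{-b}(\tau/t)^{a-d}H_t^a)$. For $\tau<t$, insert $\Delta^{-d}\Delta^d$ to get the bound $O(\tau^{2d-b}t^{-2d}H_t^a)$. The sum over $\tau$ converges because $a-d<b<2d$. The second claim is the same computation with $b-1$ in place of $b$.
\end{proof}

\subsection{Moving the points}
The next lemma realizes a prescribed change of the low frequencies exactly. Its fixed point argument is inspired by the topological construction of spherical designs in \cite{BRV}.

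\begin{lemma}\label{lemmove}
For each $C_0$ there is $\ep_0>0$ with the following property. Let $0<\varrho\leqslant1$, and let $\mu$ be a finitely supported probability measure such that
\begin{equation}\label{unif}
\Big|\int u\,d(\mu-\sigma)\Big|\leqslant\ep_0\quad\text{for all $(d+1,\varrho)$-bumps $u$ of size $1$}.
\end{equation}
Let $0<W\leqslant\ep_0$ satisfy $W(x)\leqslant C_0(1+|x-y|/\varrho)^{d+1}W(y)$. Let $w$ be a tangent vector measure with $|w|(B(y,\varrho))\leqslant\varrho^{d+1}W(y)$ for all $y$. Then there is a continuous surjection $\Psi\colon\Sd\to\Sd$ such that
$$
\Phi_\varrho\Psi_*\mu=\Phi_\varrho(\mu-\dv w),\qquad|\Psi(y)-y|\lesssim\varrho W(y),
$$
and, off the support of $\mu$,
$$
\big|(K^\sharp_\varrho\Psi_*\mu)(\Psi(y))-K^\sharp_\varrho\mu(y)\big|\lesssim W(y)V_\varrho\mu(y).
$$
The implied constants may depend on $C_0$.
\end{lemma}

\begin{proof}
By \eqref{unif}, $\mu(B(y,\varrho))\lesssim\varrho^d$. Let $\mathcal V$ be the compact convex set of $\R^{d+1}$-valued spherical polynomials $v$ of degree at most $6/\varrho$ that satisfy $\varrho^j|\nabla^jv|\leqslant\Lambda\varrho W$ for $j\leqslant2d$. For $v\in\mathcal V$, let $u$ be its tangential part and put
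$$
\Psi_t(x):=\frac{x+tu(x)}{|x+tu(x)|},\qquad \mathcal J:=\int_0^1(\Psi_t)_*\big(\partial_t\Psi_t\,\mu\big)\,dt,\qquad \mathcal Tv:=\Phi_{\varrho/3}\big(w+u\sigma-\mathcal J\big).
$$
We estimate the three terms $w$, $u\sigma-u\mu$ and $u\mu-\mathcal J$ separately. For the second we use \eqref{unif}. For the third we use $|\Psi_t(x)-x|\lesssim|u(x)|$ and $|\partial_t\Psi_t-u|\lesssim|u|^2$. If $\Lambda\ep_0$ is small, the result is
$$
\varrho^j|\nabla^j\mathcal Tv|\leqslant C(1+\Lambda\ep_0+\Lambda^2\ep_0)\varrho W\qquad(j\leqslant2d).
$$
With $\Lambda=2C$ and $\ep_0$ small, $\mathcal T$ maps $\mathcal V$ continuously into itself. Let $v$ be a fixed point, which exists by Brouwer's theorem. Set $\Psi:=\Psi_1$. This map is homotopic to the identity, so it is onto.

If $p$ is a polynomial of degree at most $2/\varrho$, then $\Phi_{\varrho/3}$ reproduces the components of its tangential gradient $\nabla p$, and $\nabla p\cdot v=\nabla p\cdot u$. Pairing $v=\mathcal Tv$ with $\nabla p$ gives
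$$
\int\nabla p\cdot dw=\int\nabla p\cdot d\mathcal J=\int p\,d(\Psi_*\mu-\mu),
$$
which is the first assertion. The second is clear. Finally, the bounds on $u$ and $\nabla u$ show that $|\Psi(x)-\Psi(y)|\asymp|x-y|$, and that these two distances differ by $O\big(W(y)|x-y|(1+|x-y|/\varrho)^{d+1}\big)$. The last assertion now follows from \eqref{sharp}.
\end{proof}

\subsection{The local estimate}
Let $\omega$ be optimal and let $\mu:=N^{-1}\sum_{x\in\omega}\delta_x$. Put
$$
f:=K\mu-P/N\geqslant0,\qquad\nu:=\DD f=\mu-c_*\sigma,\qquad c_*:=\frac P{\gamma N}=1-\frac1\gamma\int f\,d\sigma.
$$
By Lemma \ref{lembump}, every $(d+1,t)$-bump $u$ at $y$ of size $1$ satisfies
\begin{equation}\label{disc}
\Big|\int u\,d\nu\Big|=\Big|\int f\,\DD u\,d\sigma\Big|\lesssim t^{-b}H_t^{d+1}f(y).
\end{equation}
Define the continuous function $\alpha(r):=r^{-d-b}\max_x\int_{B(x,r)}f\,d\sigma$.

\begin{prop}\label{proplocal}
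There are positive constants $\delta$, $r_0$ and $C_1$, depending only on $s$ and $d$, such that $\alpha(r)\neq\delta$ whenever $C_1h\leqslant r\leqslant r_0$.
\end{prop}

\begin{proof}
Suppose that $\alpha(r)=\delta$. We choose parameters in the order $L$, $Q$, $\delta$, $R$, $J$, $C_1$. All are large except $\delta$, which is small. We take $R\geqslant L$ and $r_0=1/(10R)$, and we put $\varrho:=r/Q$. Implied constants do not depend on the parameters, whereas $C'$ may depend on $L$, $Q$ and $\delta$. The symbol $o(\cdot)$ refers to $C_1\to\infty$ with the other parameters fixed.

For $t\leqslant r$ and a fixed $a>d$ we have
\begin{equation}\label{small}
H^a_tf\lesssim(r/t)^d\delta r^b.
\end{equation}
So for small $\delta$ we have $c_*\geqslant\frac12$ and, by \eqref{disc}, $\mu(B(y,t))\asymp t^d$ for $t\in\{\varrho,r\}$ and all $y$.

\medskip
\noindent\textbf{Step 1: local averaging.}
Let $x_0$ maximize $\int_{B(x,Lr)}f\,d\sigma$ and call the maximum $E$. Then $E\geqslant\delta r^{d+b}$. Put
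$$
\chi(x):=\big(1+|x-x_0|^2/(Lr)^2\big)^{-d-1/2}.
$$
We use the zonal probability kernels
$$
\varphi(x,y)=c_1r^{-1}|x-y|^{1-d}\mathbf 1_{|x-y|<r},\qquad\psi(x,y)=c_2r^{-d}\big(1+|x-y|^2/r^2\big)^{-d/2-1/4},
$$
where $c_1,c_2\asymp1$. We also use smooth zonal probability kernels $\beta_t$ that are supported in $|x-y|<t$ and are bumps of bounded size at scale $t$. Fix a constant $\kappa\in(0,\frac12]$ with $\kappa\beta_r\leqslant\varphi/2$. Set
$$
G:=\psi(\chi f),\qquad G^*:=G+\varphi(\chi f).
$$
Then $|\nabla G|\lesssim G/r$ and $G(x)\lesssim(1+|x-y|/r)^{d+1/2}G(y)$. Moreover,
\begin{equation}\label{G}
Er^{1/2}(Lr+|y-x_0|)^{-d-1/2}\lesssim G(y)\lesssim\delta r^b.
\end{equation}
For $t\leqslant r$ we claim that
\begin{equation}\label{chiH}
\chi H_t^{d+1}f\lesssim H_t^{d+1}(\chi f)+G.
\end{equation}
Indeed, $\chi\asymp\chi(y)$ on $B(y,Lr)$. By the choice of $x_0$, the complement of this ball contributes $O(\chi(y)tE(Lr)^{-d-1})$ to the left side at $y$, and this is $O(G(y))$ by \eqref{G}. We also have the elementary kernel bounds
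\begin{equation}\label{kern}
\sum_{t=r,r/2,\dots}\frac tr\,H_t^{d+1}\lesssim\varphi+\psi,\qquad\varphi(\varphi+\psi)\lesssim\varphi+\psi.
\end{equation}

Define a signed measure of total mass zero by
$$
\zeta_0:=(\varphi-I)(\chi\nu)=\varphi(\chi\mu)-\chi\mu-c_*(\varphi\chi-\chi).
$$
Since $\varphi(\chi\mu)\gtrsim\chi$ and $|\varphi\chi-\chi|\lesssim\chi/L$, we have $\zeta_0\geqslant-\chi\mu$ for large $L$. Hence $\mu_1:=\mu+\zeta_0/2$ is a probability measure, and $\mu_1\geqslant\mu/2$. Note also that $|\zeta_0|\lesssim\chi(\mu+\varphi\mu+\sigma)$.

Consider $\mathcal C:=K_r^\sharp(\chi\nu)-(I-\Phi_r)(\chi f)$. As $K^\sharp_r\nu=(I-\Phi_r)f$, for almost every $y$ we have
$$
\mathcal C(y)=\sum_{t=r,r/2,\dots}\int K_t(y,z)\big(\chi(z)-\chi(y)\big)\,d\nu(z)+\int\Phi_r(y,z)\big(\chi(z)-\chi(y)\big)f(z)\,d\sigma(z).
$$
The integrand with index $t$ is a $(d+1,t)$-bump at $y$ of size $O(t^{b+1}\chi(y)/(Lr))$. The last integral is $O(L^{-1}\chi(y)H_r^{d+1}f(y))$. So \eqref{disc}, \eqref{chiH} and \eqref{kern} give $|\mathcal C|\lesssim G^*/L$, and then also $|(\varphi-I)\mathcal C|\lesssim G^*/L$.

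Now put
$$
g:=(\varphi-I)\Phi_r(\chi f)+\kappa(\psi-\beta_r)(\chi f),\qquad Y:=f+\tfrac12\big(K^\sharp_r\zeta_0+g\big).
$$
The function $g$ has mean zero, and
$$
K^\sharp_r\zeta_0+g=-\chi f+(\varphi-\kappa\beta_r)(\chi f)+\kappa G+(\varphi-I)\mathcal C.
$$
Fixing $L$ large, we obtain almost everywhere
\begin{equation}\label{Y}
Y\geqslant\tfrac12f+\tfrac14\kappa G,\qquad|Y|\lesssim f+G^*.
\end{equation}

Next we find a vector field $w_1$ with
\begin{equation}\label{w1}
-\dv w_1=\DD g-\Phi_r\zeta_0,\qquad|w_1|\lesssim r^{1-b}G.
\end{equation}
The function $g$ is a superposition, with weight $\chi f$, of $(d+\frac12,r)$-bumps of bounded size. Hence $|\nabla\Delta^{-1}\DD g|\lesssim r^{1-b}G$ by Lemma \ref{lembump}, which takes care of $\DD g$. Further, $\Phi_r\zeta_0=(\varphi-I)F$ with $F=\Phi_r(\chi\nu)$, and $|F|\lesssim r^{-b}G$ by \eqref{disc} and \eqref{chiH}. For each $z$, the measure $\varphi\delta_z-\delta_z$ is the divergence of a radial field of size $O(|\cdot-z|^{1-d})$ supported in $B(z,r)$. Integrating these fields against $F$ completes the proof of \eqref{w1}.

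\medskip
\noindent\textbf{Step 2: back to $N$ points.}
Let $Z:=\Sd\cap B(x_0,Rr)$ and $\theta:=\mu(Z)/\mu_1(Z)$. Put $\mu':=\mu|_{Z^c}+\theta\mu_1|_Z$ and $\zeta_1:=\mu'-\mu_1$. We have $|\zeta_0(Z)|=|\zeta_0(Z^c)|\leqslant C'r^dR^{-d-1}$, so $|\theta-1|\leqslant C'R^{-2d-1}$. Therefore
\begin{equation}\label{zeta1}
|\zeta_1|\leqslant C'\chi_R\,(\mu+\varphi\mu+\sigma),\qquad\chi_R(x):=(R+|x-x_0|/r)^{-2d-1}.
\end{equation}

We replace $\mu'|_Z$ by $N\mu(Z)$ atoms of mass $1/N$, as follows. Cut $Z$ into $O((R/\tau)^d)$ cells $I$ of diameter at most $\tau r$. Put $\lfloor N\mu'(I)\rfloor$ atoms in each cell, and the remaining atoms anywhere in $Z$. This gives the normalized counting measure $\mu_2$ of an $N$-point configuration. The cost of transporting $\mu'$ to $\mu_2$ is $O\big(r^{d+1}(\tau R^d+R^{d+1}\tau^{-d}C_1^{-d})\big)$. So, for suitable $\tau$, the measure $\zeta_2:=\mu_2-\mu'$ is the divergence of a vector measure on $Z$ of total variation $o(r^{d+1})$.

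Put $X:=K^\sharp_\varrho\mu_2+\Phi_\varrho Y$. We claim that:
\begin{enumerate}
\item[(i)] $\mu_2$ satisfies \eqref{unif};
\item[(ii)] $\zeta_1+\zeta_2=\dv w_2$, where $|w_2|(B(y,\varrho))\leqslant\varrho^dr^{1-b}G(y)$ for all $y$;
\item[(iii)] $X\geqslant\kappa G/10$ off the support of $\mu_2$.
\end{enumerate}
We will use that $r^b(1+|y-x_0|/r)^{-d-1/2}\leqslant C'G(y)$, by \eqref{G}.

For (i), write $\mu_2-\sigma=\nu+(c_*-1)\sigma+\zeta_0/2+\zeta_1+\zeta_2$. If $u$ is a $(d+1,\varrho)$-bump of size $1$, then $\int u\,d\zeta_0=\int\chi(\varphi-I)u\,d\nu$, and $\chi(\varphi-I)u$ is such a bump with size depending only on $Q$. By \eqref{disc} and \eqref{small}, the first three terms contribute at most $C(Q)\delta$. The last two contribute at most $C'/R+o(1)$.

For (ii), transport $\zeta_1$, which has total mass zero, to $x_0$ along shortest arcs. By \eqref{zeta1}, the resulting vector measure gives $B(y,\varrho)$ a mass of at most
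$$
C'\varrho r^d(R+|y-x_0|/r)^{-d-1}\leqslant C'R^{-1/2}\varrho^dr^{1-b}G(y).
$$
The contribution of $\zeta_2$ is $o(\varrho^dr^{1-b}G(y))$.

We turn to (iii). By \eqref{Y} and \eqref{small}, for small $\delta$,
\begin{equation}\label{low}
|\Phi_\varrho Y|+\varrho|\nabla\Phi_\varrho Y|\leqslant\varrho^b.
\end{equation}
With \eqref{V} and (i), this gives
\begin{equation}\label{VX}
V_\varrho\mu_2\leqslant X+C\varrho^b.
\end{equation}
Since $(I-\Phi_\varrho)\Phi_r=0$, we have
$$
X=Y-\tfrac12(I-\Phi_\varrho)g+K^\sharp_\varrho\zeta_1+K^\sharp_\varrho\zeta_2.
$$
Here $|(I-\Phi_\varrho)g|\lesssim G/Q$, because $|\nabla g|\lesssim G/r$. By \eqref{V}, $V_\varrho\mu\leqslant f-\Phi_\varrho f+C\varrho^b\leqslant f+C'r^b$. So \eqref{sharp} and \eqref{zeta1} give $|K^\sharp_\varrho\zeta_1|\leqslant C'\chi_R(f+r^b)$. For large $Q$ and $R$, \eqref{Y} therefore implies that, almost everywhere,
\begin{equation}\label{almost}
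X\geqslant\kappa G/6+K^\sharp_\varrho\zeta_2.
\end{equation}
Outside $B(x_0,2Rr)$ the last term is $o(G)$ by \eqref{sharp}. As $X$ is continuous off the support of $\mu_2$, (iii) holds there.

Inside $B(x_0,2Rr)$ we compare $X$ with its average $\beta X$, where $\beta:=J^{-1}\sum_{j=1}^J\beta_{2^{-j}\varrho}$. The kernel $\beta K_\varrho^\sharp$ is smooth, so $\beta K_\varrho^\sharp\zeta_2=o(r^b)$. Also $\beta G\geqslant(1-C/Q)G$. Thus \eqref{almost} gives $\beta X\geqslant\kappa G/8$ on this ball.

Let $t\leqslant\varrho$ and $\xi=|x-y|$. If $\xi\leqslant ct$, then $\beta_tK^\sharp_\varrho-K^\sharp_\varrho\leqslant Ct^{-s}-\xi^{-s}\leqslant0$. If $\xi>ct$, this difference is $O\big(t\xi^{-s-1}(1+\xi/\varrho)^{-d-1}\big)$ by \eqref{sharp}. Summing over $t=2^{-j}\varrho$ and using \eqref{low} and \eqref{VX}, we get
$$
\beta X\leqslant X+\frac CJ\big(V_\varrho\mu_2+\varrho^b\big)\leqslant X+\frac CJ\big(X+C\varrho^b\big).
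$$
On $B(x_0,2Rr)$ we have $r^b\leqslant C'R^{d+1/2}G$. Hence (iii) holds there too when $J$ is large.

\medskip
\noindent\textbf{Step 3: the contradiction.}
Apply Lemma \ref{lemmove} to $\mu_2$, with $w=w_1/2+w_2$ and $W=CQr^{-b}G$. Its hypotheses hold by (i), (ii), \eqref{w1} and \eqref{G}, since $W\lesssim Q\delta$. We have $\mu_2-\dv w=\mu+\frac12(\zeta_0+\DD g-\Phi_r\zeta_0)$, so
$$
K^\flat_\varrho\Psi_*\mu_2-P/N=\Phi_\varrho Y.
$$
For $y$ off the support of $\mu_2$, Lemma \ref{lemmove}, \eqref{low}, \eqref{VX} and (iii) now give
$$
(K\Psi_*\mu_2)(\Psi(y))-\frac PN\geqslant X(y)-CW(y)\big(X(y)+C\varrho^b\big)\geqslant\Big(\frac\kappa{20}-CQ^{1-b}\Big)G(y).
$$
This is positive for large $Q$, because $b\geqslant2$. For $y$ in the support, the left side is infinite. Since $\Psi$ is onto, $\Psi_*\mu_2$ is the normalized counting measure of an $N$-point configuration whose potential exceeds $P$ everywhere. This is impossible.
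\end{proof}

\begin{proof}[Proof of Theorem \ref{thsphere} for $s\leqslant d-2$]
We may assume that $N$ is large. Testing uniformly distributed configurations against continuous truncations of $K$ shows that $P/N\to\gamma$. Hence $\int f\,d\sigma\to0$, and $\alpha(r_0)<\delta$ for large $N$. By continuity and Proposition \ref{proplocal}, $\alpha(C_1h)<\delta$. It follows that $H_t^{d+1}f\lesssim h^b$ for $h\leqslant t\leqslant1$.

Let $0\leqslant u\leqslant1$ be a standard smooth cutoff that equals $1$ on $B(y,t)$ and vanishes outside $B(y,2t)$. By \eqref{disc},
$$
\sum_{x\in\omega}u(x)=c_*N\int u\,d\sigma+O\big((t/h)^s\big),
$$
and the main term is comparable to $(t/h)^d$. Taking $t=h$ gives weak separation. Taking for $t$ a large multiple of $h$ shows that $B(y,2t)$ meets $\omega$.
\end{proof}

\section{Proofs of the upper bounds for regular sets}\label{secupper}

\begin{proof}[Proof of Theorem \ref{thupper}]
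It suffices to prove \eqref{count} for $r\geqslant h$. Suppose that $B(x,r)$ contains $m\geqslant1$ points of $\omega$, and remove them. At a point $y$ with $|y-x|\geqslant2r$, the potential drops by at most $m2^s|y-x|^{-s}$.

Now add a net of mesh $P^{-1/s}/2$ in $A\cap B(x,2r)$. By \eqref{order} it has $O((r/h)^d)$ points, and its potential exceeds $P$ on this ball. For each $j\geqslant1$, add also a net of mesh $2^jr/(4m^{1/s})$ in $\{y\in A\colon2^jr\leqslant|y-x|<2^{j+1}r\}$. It has $O(m^{d/s})$ points, and on this annulus it more than restores the loss. Only $O(\log N)$ of the annuli are nonempty.

The new potential exceeds $P$ everywhere on $A$, so we must have added more points than we removed. Hence $m\lesssim(r/h)^d+m^{d/s}\log N$, which gives \eqref{count}.

Let $y\in A$ satisfy $\rho:=\dist(y,\omega)\geqslant h$. Summing \eqref{count} over dyadic annuli around $y$, we find
$$
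h^{-s}\lesssim U^\omega(y)\lesssim h^{-d}\rho^{d-s}+(\log N)^{\frac s{s-d}}\rho^{-s}.
$$
Therefore $\rho\lesssim h(\log N)^{1/(s-d)}$.
\end{proof}

\section{Sharpness of the bounds for regular sets}\label{secsharp}

This section proves Theorem \ref{thsharp}. We surround a point by many small cells, each of which needs one point of the configuration. Their sizes are tuned so that each cell also needs the potential of $k$ further points at the center. We then show that $k$ spare points can supply this potential only by staying at the center.

Let $\beta=1/(10\sqrt\ell)$, and let $E$ be a $d$-regular subset of $\overline{B(e_1,\beta)}$. We take the ball itself if $d=\ell$, and a self-similar Cantor set otherwise. The set
$$
T:=\{0\}\cup\bigcup_{j\leqslant0}4^jE
$$
is $d$-regular, and $|z/|z|-e_1|\leqslant2\beta$ for all nonzero $z\in T$.

\subsection{Construction of a block}
The construction involves a large constant $\Lambda$, a small constant $c_0$, a large integer $J$ and a level $t\in[1,2]$. Until $\Lambda$ is fixed, implied constants do not depend on it. Put
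$$
k:=\lfloor c_0J^{\frac s{s-d}}\rfloor,\qquad D:=4^J,\qquad\theta:=\min\Big(\frac12,\frac{s-d}{2d}\Big),\qquad j_2:=\lfloor\theta J\rfloor,\qquad j_1:=\Big\lfloor\frac{\theta(s-d)J}{2(s+1)}\Big\rfloor.
$$
With $L_1:=4^{j_1}$, $L_2:=4^{j_2}$ and $\epsilon:=L_2^{d-s}$, we have
\begin{equation}\label{scales}
L_2^d\leqslant D^{(s-d)/2},\qquad\epsilon L_1^{s+1}\to0\quad(J\to\infty).
\end{equation}

For each $j\leqslant J$ with $4^j\geqslant2\Lambda k^{1/s}$, let $Q_j$ be a maximal $\Lambda$-separated subset of $4^jE$. There is one exception: for $j=j_1$ we use $-4^jE$. Let $Q:=\bigcup Q_j$. We call $q\in Q_j$ \emph{tight} if $j\leqslant j_2$, and \emph{loose} otherwise. Every $q\in Q$ satisfies $|q|\geqslant\Lambda k^{1/s}$. By regularity, $\#Q_j\asymp(4^j/\Lambda)^d$, and for all $z$ and all $r\geqslant\Lambda/4$,
\begin{equation}\label{sum}
\#(Q\cap B(z,r))\lesssim(r/\Lambda)^d,\qquad\sum_{q\in Q,\ |q-z|\geqslant r}|q-z|^{-s}\lesssim\Lambda^{-d}r^{d-s}.
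\end{equation}

The \emph{core} is the set $\frac12(k/2)^{1/s}T$. On it, $k|y|^{-s}\geqslant2$. For a loose $q$, the \emph{cell} of $q$ is $q+2^{-1-1/s}T$. Any one point of a loose cell produces potential at least $2$ on the whole cell.

To define the tight cells, put
$$
U_*(y):=k|y|^{-s}+\sum_{q\text{ tight}}|y-q|^{-s}.
$$
If $q$ is tight and $|y-q|\leqslant2$, then $0\leqslant U_*(y)-|y-q|^{-s}\lesssim\Lambda^{-s}$. So for large $\Lambda$ we have $U_*<1$ on the sphere $|y-q|=2$. For each $v\in\{\pm e_1,\dots,\pm e_\ell\}$, fix an orthogonal map $O_v$ with $O_ve_1=v$. Let $a_{q,v}$ be the least $a>0$ for which the minimum of $U_*$ over $q+aO_vT$ equals $t$. The cell of $q$ is the union of the $2\ell$ arms $q+a_{q,v}O_vT$.

Then $a_{q,v}\asymp1$, the cell lies in $B(q,2)$, and $U_*\geqslant t$ on it. Each arm contains a \emph{contact point} $y$, at which $U_*(y)=t$ and $|y-q|\asymp1$. For every $z$ in the cell, one of the contact points satisfies $(z-q)\cdot(y-q)\leqslant-c|z-q|$, and therefore
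\begin{equation}\label{contact}
|z-y|^{-s}\leqslant|q-y|^{-s}-c|z-q|.
\end{equation}

The \emph{block} $\mathcal G\subset B(0,2D)$ is the union of the core and all the cells. It is $d$-regular, with diameter comparable to $D$ and with constants that depend on $\Lambda$ but not on $J$ or $t$. To see this, note that each cell is uniformly $d$-regular, that the centers form $\Lambda$-nets in a geometric sequence of copies of $\pm E$, and that only boundedly many scales lie between the core and the first of these copies.

\subsection{Construction of the set}
Start with $T$. For each $i$ in a rapidly increasing sequence of positive integers, replace the piece $4^{-i}E$ by $4^{-i}e_1+\vartheta\mathcal G$, where $\vartheta:=\beta4^{-i}/(2D)$. The parameters $J\geqslant i$ and $t$ of the block depend on $i$. The new piece lies in the ball $4^{-i}\overline{B(e_1,\beta)}$, as did the old one. The resulting set $A$ is $d$-regular, with constants independent of these choices. If $d=\ell$, it is the closure of a union of balls, and hence a body.

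Fix one index $i$, and change coordinates by a similarity so that its block is $\mathcal G$ itself. Let $\mathcal R$ be the rest of the set, so that $\dist(\mathcal R,\mathcal G)\gtrsim D$. Below, $J$ is as large as we need in terms of $i$.

Let $F(n)$ be the largest value of $\min_{\mathcal R}U^\omega$ over all configurations $\omega$ that consist of $n$ points of $\mathcal R$ and one point in each loose cell. It does not depend on $t$. We have $F(0)\lesssim D^{d-s}$, so $F(0)<1$. Adding a net on $\mathcal R$ gives
\begin{equation}\label{super}
F(n+m)\geqslant F(n)+c\vartheta^sm^{s/d}.
\end{equation}
So $F$ crosses the interval $[1,2]$ within $O(\vartheta^{-d})$ steps. We can therefore choose $n\lesssim\vartheta^{-d}$ and $t\in[1,2]$ such that
\begin{equation}\label{gap}
F(n-1)+c\vartheta^d\leqslant t\leqslant F(n)-c\vartheta^d.
\end{equation}
This choice is made before the later blocks are inserted. However, $F(n-1)$ and $F(n)$ depend continuously on $\mathcal R$ in the Hausdorff metric, as one sees by truncating the kernel at a high level. If the next index is large enough, all later changes take place in so small a ball that \eqref{gap} persists, with $c$ halved.

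Set $N:=n+\#Q+k$. Take a configuration that attains $F(n)$, and add the tight centers and $k$ copies of $0$. This gives $N$ points whose potential is at least $t$ on $\mathcal R\cup\mathcal G$. In the original coordinates, $\PP_s(A;N)\geqslant\vartheta^{-s}$. By \eqref{order} and the bound on $n$,
\begin{equation}\label{N}
N^{-1/d}\asymp\vartheta,\qquad\log N\asymp J.
\end{equation}

\subsection{Proof of Theorem \ref{thsharp}}
We return to the coordinates of the block. Let $\omega$ be optimal for this $N$, so that $U^\omega\geqslant t$ on $\mathcal R\cup\mathcal G$. In each cell that meets $\omega$, select one point $z_q\in\omega$. Let $S$ be the multiset of the other points of $\omega$ in $\mathcal G$, which we call \emph{spare}. Let $Z$ be the set of centers of the empty cells, and let $e:=\#(\omega\cap\mathcal R)-n$. Then
\begin{equation}\label{balance}
\#S-\#Z+e=k.
\end{equation}
The points in $\mathcal R$ produce a potential $O(ND^{-s})$ on $\mathcal G$, and this is at most $\epsilon$ for large $J$.

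\medskip
\noindent\textbf{Step 1: counting the spare points.}
Let $q\in Z$. The selected points contribute $O(\Lambda^{-s})$ to $U^\omega(q)\geqslant1$, so
\begin{equation}\label{empty}
\sum_{w\in S}|w-q|^{-s}\geqslant\tfrac34.
\end{equation}
Every $w\in S$ is at distance at least $\Lambda/4$ from $Z$. Summing \eqref{empty} over $Z$ and using \eqref{sum}, we get $\#Z\leqslant\#S/2$. Hence $\#S\leqslant2(k-e)$.

Suppose that $e=-m<0$. Delete the spare points and the selected points of the tight cells, and fill the empty loose cells. The result competes for $F(n-m)$, so $t\leqslant F(n-m)+C(k+m+L_2^d)D^{-s}$. By \eqref{super} and \eqref{gap},
$$
c_iD^{s-d}+c_i(m-1)^{s/d}\leqslant C(k+m+L_2^d),
$$
where $c_i>0$ does not depend on $J$. Since $s>d$, \eqref{scales} shows that for large $J$ this fails for every $m\geqslant1$. Thus $e\geqslant0$ and $\#S+e\leqslant2k$.

For $L>0$ put
$$
\Sigma(L):=\sum_{w\in S}\min(1,|w|/L).
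$$
In \eqref{empty}, the points with $|w-q|>|q|/2$ contribute $O(k|q|^{-s})=O(\Lambda^{-s})$. The other points therefore contribute at least $\frac12$, and they satisfy $|w|\geqslant|q|/2$. Multiplying by $\min(1,|q|/L)$ and summing over $Z$ gives
\begin{equation}\label{Zweight}
\sum_{q\in Z}\min(1,|q|/L)\lesssim\Lambda^{-s}\Sigma(L).
\end{equation}

\medskip
\noindent\textbf{Step 2: the selected points barely move.}
For tight $q$, let $\delta_q:=|z_q-q|$, with $\delta_q:=0$ if $q\in Z$. Put
$$
H(q):=\epsilon+\sum_{w\in S}\min\Big(1,\frac{|w|}{|q|}\Big)\Big(|q|^{-s}+(1+|w-q|)^{-s}\Big),\qquad g(w,y):=|w-y|^{-s}-|y|^{-s}.
$$
Call a tight cell \emph{simple} if it contains exactly one point of $\omega$. Let the cell of $q$ be simple, and let $y$ be a contact point that satisfies \eqref{contact} for $z=z_q$. By \eqref{balance},
$$
0\leqslant U^\omega(y)-U_*(y)=\sum_{w\in S}g(w,y)-\sum_{q'\in Z}g(q',y)-e|y|^{-s}+\sum_{q'\notin Z\text{ tight}}\big(|z_{q'}-y|^{-s}-|q'-y|^{-s}\big)+O(\epsilon).
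$$
The error term accounts for $\mathcal R$ and for one point in each loose cell, namely its center if the cell is empty. We have $-g(q',y)\lesssim\min(1,|q'|/|q|)|q|^{-s}$. So \eqref{Zweight} and \eqref{contact} yield
\begin{equation}\label{key}
c\delta_q+e|y|^{-s}\leqslant\sum_{w\in S}g(w,y)+C\Lambda^{-s}H(q)+C\sum_{q'\ne q}\frac{\delta_{q'}}{|q-q'|^{s+1}}+C\epsilon.
\end{equation}
Here and in the rest of this step, $q'$ runs over the tight centers. We claim that
\begin{equation}\label{conv}
\sum_{q'\neq q}H(q')|q-q'|^{-s-1}\lesssim\Lambda^{-1}H(q).
\end{equation}
Indeed, $|q'|\geqslant\Lambda$ and $|q-q'|\geqslant\Lambda$, so
$$
\min(1,|w|/|q'|)\leqslant2\Lambda^{-1}|q-q'|\min(1,|w|/|q|).
$$
Moreover, for any $w$, including $w=0$,
$$
\sum_{q'\ne q}|q-q'|^{-s}(1+|w-q'|)^{-s}\lesssim(1+|w-q|)^{-s}.
$$
This holds because in each term one factor is $O((1+|w-q|)^{-s})$, while the other factor has a bounded sum by \eqref{sum}. These two estimates prove \eqref{conv}.

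Let $M_*:=\max_q\delta_q/H(q)$. For a simple cell, $\sum_Sg(w,y)\lesssim H(q)$, as one sees by treating $|w|\leqslant|q|/2$ and $|w|>|q|/2$ separately. For a cell that contains a spare point, $\delta_q\leqslant2\lesssim H(q)$. Thus \eqref{key} and \eqref{conv} give $M_*\lesssim1+M_*/\Lambda$, and so $M_*\lesssim1$. We insert this into \eqref{key} and write $\lambda:=\Lambda^{-\min(1,s)}$. We find that every simple cell contains a point $y$ with
\begin{equation}\label{final}
e|y|^{-s}-\sum_{w\in S}g(w,y)\leqslant C\lambda H(q)+C\epsilon.
\end{equation}

\medskip
\noindent\textbf{Step 3: no spare point is far away.}
Let $L=4^j$, where $C\Lambda k^{1/d}\leqslant L\leqslant L_1/64$ and $C$ is large. Put
$$
u:=\sum_{w\in S,\ |w|<4L}\frac{|w|}L,\qquad m:=\#\{w\in S\colon|w|\geqslant4L\},\qquad S':=\{w\in S\colon L/4\leqslant|w|<4L\}.
$$
Then $\#S'\leqslant4u$. If $S'$ is nonempty, discard the centers in $Q_j$ that lie within $cL(\#S')^{-1/d}$ of $S'$. By \eqref{sum}, at least half of $Q_j$ remains. Averaging over the remaining centers, we find $q\in Q_j$ with
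$$
\sum_{w\in S'}|w-q|^{-s}\lesssim(\#S')^{s/d}L^{-s}.
$$
If $S'$ is empty, take any $q\in Q_j$. The cell of $q$ contains no spare point. It is not empty, since $\sum_S|w-q|^{-s}\lesssim k^{s/d}L^{-s}$ is too small for \eqref{empty}. So the cell is simple.

For $y$ in this cell, $g(w,y)\leqslant-cL^{-s}$ if $|w|\geqslant4L$, and $|g(w,y)|\lesssim|w|L^{-s-1}$ if $|w|<L/4$. Also $H(q)\lesssim\epsilon+(u+u^{s/d}+m)L^{-s}$. For large $\Lambda$, \eqref{final} gives
$$
m+e\lesssim u+u^{s/d}+\epsilon L^s,
$$
and the last term tends to zero by \eqref{scales}.

Suppose that $m+e\geqslant1$. Then $u\gtrsim1$, and $\Sigma(L)+e\leqslant u+m+e\lesssim u^{s/d}$. On the other hand, $\Sigma(L)-\Sigma(16L)\geqslant3u/16$. By concavity of $x\mapsto x^{1-d/s}$,
$$
\big(\Sigma(L)+e\big)^{1-d/s}-\big(\Sigma(16L)+e\big)^{1-d/s}\geqslant c.
$$
The number of admissible values of $j$ is at least $cJ$, while $(\Sigma(L)+e)^{1-d/s}\leqslant(2c_0)^{1-d/s}J$. If $c_0$ is small, the last display cannot hold for all admissible $j$. Hence $m+e=0$ for one of them. That is, $e=0$ and $|w|<L_1/16$ for all $w\in S$.

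\medskip
\noindent\textbf{Step 4: all spare points are at the center.}
Take $q\in Q_{j_1}$. Its cell is simple, by Step 3 and \eqref{empty}. The cell lies in a narrow cone around $-e_1$. The spare points lie in the core or in cells with $j<j_1$, and hence in a narrow cone around $e_1$. So $w\cdot y\leqslant-|w||y|/2$ for $w\in S$ and $y$ in the cell, which gives $g(w,y)\leqslant-c|w|L_1^{-s-1}$. Also $H(q)\lesssim\epsilon+L_1^{-s-1}\sum_S|w|$. For large $\Lambda$, \eqref{final} and \eqref{scales} imply
$$
\sum_{w\in S}|w|\lesssim\epsilon L_1^{s+1}\to0.
$$

By \eqref{balance}, $\#S\geqslant k$. Thus at least $k$ points of $\omega$ lie within $o(1)$ of the origin. All the points of $\omega$ that are not spare lie in the cells or in $\mathcal R$, at distance at least $\Lambda k^{1/s}-2$ from the origin. The point of the core farthest from the origin is therefore at distance at least $ck^{1/s}$ from $\omega$. Returning to the original coordinates and using \eqref{N}, we obtain both assertions of the theorem. \qed

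\end{document}
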